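\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{defn}{Definition}[section]
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{exm}[defn]{Example}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}

\newenvironment{definition}{\begin{defn}\em}{\end{defn}}
\newenvironment{example}{\begin{exm}\em}{\end{exm}}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hspace{0.3cm}\rule{1ex}{2ex}\par\medskip}

\newcommand\CC{\mathbb{C}}
\newcommand\Max{\operatorname{Max}}
\newcommand\ann{\operatorname{ann}}
\newcommand\orth{\operatorname{orth}}
\newcommand\im{\operatorname{im}}
\newcommand\rp{\operatorname{rp}}
\newcommand\proj{\mathcal{P}}
\newcommand\W{\mathcal{W}}
\newcommand\V{\bigvee}
\newcommand\st{\mid}
\newcommand\form[2]{\langle #1,#2\rangle}

\begin{document}

\title{Orthomodular quantale modules and C*-algebras}
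\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Each representation of a unital C*-algebra $A$ induces an involutive module over the quantale $\Max A$ of closed linear subspaces of $A$. We prove that the modules induced by irreducible representations are precisely those that are orthomodular, are everywhere principal, and have an atom, and that none of these conditions can be omitted. In particular, the non-triviality conjecture of Mulvey and Pelletier holds, for every $A$, for representations on orthomodular sup-lattices.
\end{abstract}

\section{Introduction}

Let $A$ be a unital C*-algebra. If $A$ is represented on a Hilbert space $H$ then the sup-lattice $\proj(H)$ of closed subspaces of $H$ is an involutive module over the quantale $\Max A$, and one would like to recognize the modules that come from irreducible representations. Mulvey and Pelletier~\cite[Th.\ 9.1]{MP} identified them as those that are algebraically irreducible (atomic, with every atom a generator) and non-trivial. Resende~\cite[Rem.\ 5.12, Cor.\ 7.10]{Res} reformulated non-triviality as the requirement that the annihilator of a generator be a maximal left ideal, and showed that this requirement is enough on its own. It was later adopted as the definition of a point of a quantale~\cite{KR}. Since maximal left ideals correspond to pure states, such a hypothesis supplies the irreducible representation in advance. In~\cite{MP} it is conjectured to follow from algebraic irreducibility.

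In this paper we remove the hypothesis on annihilators, using instead the orthomodular law, which refers neither to $A$ nor to its action. Our main result (\ref{thm:main}) says that an involutive $\Max A$-module is induced by an irreducible representation if and only if it is orthomodular, it has a generator below each non-zero element, and it has at least one atom. No restriction, such as separability or being of type~I, is placed on $A$, and the covering law is not assumed. It follows that the conjecture is true for orthomodular sup-lattices, and that orthomodularity is exactly what an algebraically irreducible representation needs in order to be non-trivial. An orthocomplement alone does not suffice, see (\ref{exm:calkin}).

In \S\ref{sec:baer} we show that a generator of an orthomodular module allows us to identify a certain segment of the module with the projection lattice of a Baer $*$-algebra. In \S\ref{sec:orthonormal} we examine the corners of Baer $*$-algebras that admit infinite orthonormal families. These two sections are independent, and in \S\ref{sec:main} we combine them, using square roots in $A$ in order to produce the orthonormal families.

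Our language of 2-forms and principal modules is taken from~\cite{Res}. The partially defined maps of \S\ref{sec:baer} imitate the construction of maximal rings of quotients due to Johnson and Utumi (see~\cite[\S 13]{Lam}). The model for \S\ref{sec:orthonormal} is Sol\`er's theorem~\cite{Sol}, along with Holland's application of it to Baer $*$-factors that satisfy the EP axiom~\cite[Th.\ 2.1]{Hol}. In particular, the idea of placing a copy of $\ell^2$ inside an orthomodular space comes from work of Wilbur, Keller and Sol\`er (see~\cite[\S 1]{Hol}). Those theorems need a division ring of scalars, which is not available here, so we prove what we need directly.

\section{Background}\label{sec:background}

Here we fix terminology and notation, referring to~\cite{Res} for further details. Throughout the paper $A$ is a complex C*-algebra with unit $1$.

A \emph{sup-lattice} is a complete lattice $M$, with bottom $0$ and top $1_M$. A \emph{symmetric 2-form} on $M$ amounts to a symmetric relation $\perp$ such that $\V_i m_i\perp n$ if and only if $m_i\perp n$ for all $i$. We write $m^\perp$ for the greatest element orthogonal to $m$. We say that $M$ is \emph{orthocomplemented} if $m^{\perp\perp}=m$ for all $m$, and $m\perp m$ only for $m=0$. It is \emph{orthomodular} if in addition
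\[m\le n\ \Longrightarrow\ n=m\vee(n\wedge m^\perp)\;.\]

The involutive quantale $\Max A$ consists of the closed linear subspaces of $A$. The product $UV$ is the closed linear span of the pointwise product, and the involution is pointwise. By a \emph{module} we always mean an involutive left $\Max A$-module. This is a sup-lattice $M$ with a symmetric 2-form and an associative action $(V,m)\mapsto Vm$ that preserves joins in each variable and satisfies
\[Vm\perp n\iff m\perp V^*n\;.\]
Isomorphisms of modules are required to preserve and reflect $\perp$. (The right modules of~\cite{MP} are turned into left modules by the involution.)

An element $x\in M$ is a \emph{generator} if every element of $M$ has the form $Vx$. The module is \emph{everywhere principal} if there is a generator below each non-zero element, in which case all its atoms are generators. It is \emph{algebraically irreducible} if it is non-zero, each element is a join of atoms, and each atom is a generator. It is \emph{irreducible} if $Am\le m$ only for $m=0$ and $m=1_M$. The module \emph{induced} by a representation $\pi$ of $A$ on $H$ is $\proj(H)$ with the usual orthogonality, $VF$ being the closed linear span of $\pi(V)F$.

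Let $M$ be a module that has a generator. For $a\in A$ we abbreviate $(\CC a)m$ to $am$. Then
\[1m=m\;,\quad (ab)m=a(bm)\;,\quad (a+b)m\le am\vee bm\;,\quad Vm=\V_{a\in V}am\;.\]
The residuation $n/m=\{a\in A\st am\le n\}$ is a closed linear subspace of $A$. In particular, the \emph{annihilator} $\ann(m)=0/m$ is a closed left ideal, and $\orth(m,m)=m^\perp/m$ is a closed self-adjoint subspace. The following consequences will be used without mention:
\begin{itemize}
\item if $a-b\in\ann(m)$ then $am=bm$;
\item $am\perp bm$ if and only if $a^*b\in\orth(m,m)$;
\item if $x$ is a generator then $m=\V\{ax\st a\in m/x\}$ for all $m$, and thus every atom is of the form $ax$.
\end{itemize}

From C*-algebra theory~\cite[\S\S 2.8--2.9]{Dix} we need Kadison's theorem that $\pi(A)\xi=H$ for every non-zero vector $\xi$ of an irreducible representation. We also need the fact that if the left kernel $L=\{a\st\varphi(a^*a)=0\}$ of a state $\varphi$ is a maximal left ideal then $A/L$ is complete for the inner product given by $\varphi(a^*b)$, and carries an irreducible representation. Inner products are linear in the second variable.

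An element $h$ of a unital complex Banach algebra is \emph{hermitian} if $\|\exp(ith)\|=1$ for all real $t$. The Vidav--Palmer theorem~\cite[\S 38]{BD} states that if every element has the form $h+ik$, with $h$ and $k$ hermitian, then the algebra is a C*-algebra for the given norm and the involution $h+ik\mapsto h-ik$.

Finally, a \emph{Baer $*$-algebra} (cf.~\cite{Ber}) is a unital complex $*$-algebra $B$ in which each subset $X$ has a \emph{range projection}, that is, a self-adjoint idempotent $\rp X$ such that
\[tX=0\iff t\,\rp X=0\qquad\textrm{for all }t\in B\;.\]
This projection is unique, and $(\rp X)s=s$ for all $s\in X$. It follows that $s^*s=0$ implies $s=0$, and that $\rp(uX)=u(\rp X)u^*$ when $u$ is unitary.

\section{Orthomodular modules and Baer $*$-algebras}\label{sec:baer}

In this section $M$ is an orthomodular module, $x$ is a generator, and $f\in A$ is a self-adjoint element such that $(1-f)x=0$. Put $k=(f1_M)^\perp$. Then
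\[m\le k\iff fm=0\;,\]
and $x=fx$ is orthogonal to $k$. Our aim is to describe the segment ${\downarrow}k$.

Write $L=\ann(x)$ and $N=\orth(x,x)$, and let $D$ be the residuation $x/x$, which is a unital subalgebra of $A$. We have $LD\subseteq L$, and so the vector space
\[E=\{a+L\st a\in A,\ ax\le k\}\]
is a right $D$-module. For $\xi=a+L$ and $\eta=b+L$ in $E$ we define
\[[\xi]=ax\;,\qquad \form\xi\eta=a^*b+N\;.\]
The latter is a well defined sesquilinear map into the quotient of the vector space $A$ by $N$. This quotient inherits an involution, and $\form\xi\eta^*=\form\eta\xi$. Also,
\[[\xi]=0\iff\xi=0\;,\qquad \form\xi\eta=0\iff[\xi]\perp[\eta]\;.\]
For each $m\le k$ the set $E_m=\{\xi\in E\st[\xi]\le m\}$ is a $D$-submodule, and $m=\V\{[\xi]\st\xi\in E_m\}$.

\begin{definition}
A subset $Z\subseteq D$ is a \emph{cover} if $\V_{d\in Z}dx=x$. A $D$-submodule $X\subseteq E$ is \emph{large} if $\{d\in D\st\xi d\in X\}$ is a cover for every $\xi\in E$. The \emph{image} of a $D$-linear map $T:X\to E$ is the element
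\[\im T=\V\{[T\xi]\st\xi\in X\}\;.\]
\end{definition}

\begin{lemma}\label{lem:large}
Let $X$ and $Y$ be large, and let $T:X\to E$ be $D$-linear.
\begin{enumerate}
\item $T^{-1}(Y)$ is large. In particular, so is $X\cap Y$.
\item If $Y\subseteq X$ then $T$ and its restriction to $Y$ have the same image.
\item If $\eta\in E$ and $\form\xi\eta=0$ for all $\xi\in X$ then $\eta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\xi\in E$. If $\xi d\in X$ and $T(\xi d)d'\in Y$ then $\xi dd'\in T^{-1}(Y)$. For each such $d$ the join of the elements $dd'x$ is $dx$, and the join of the elements $dx$ is $x$.

2. If $Z$ is a cover then $[\eta]=\V_{d\in Z}[\eta d]$ for all $\eta\in E$. Hence, for $\xi\in X$ we have $[T\xi]=\V\{[T(\xi d)]\st\xi d\in Y\}$.

3. Applying 2 to the identity map of $E$ we obtain $\V_{\xi\in X}[\xi]=k$. So $k\perp[\eta]\le k$, and thus $[\eta]=0$.
\end{proof}

By an \emph{operator} we mean a $D$-linear map from a large submodule into $E$, two such maps being identified if they agree on a large submodule. By (\ref{lem:large}), sums, composites and images of operators are well defined, and the operators form a unital complex algebra. An operator $T^*$ is an \emph{adjoint} of $T$ if
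\[\form{T\xi}\eta=\form\xi{T^*\eta}\]
for all $\xi$ and $\eta$ in some large submodule. Adjoints are unique, by (\ref{lem:large})-3, and they obey the usual rules. Hence the operators that have adjoints form a unital complex $*$-algebra, which we denote by $B$.

\begin{lemma}\label{lem:perp}
For all $S,T\in B$ we have $S^*T=0$ if and only if $\im S\perp\im T$.
\end{lemma}

\begin{proof}
On a large submodule we have $\form{S\xi}{T\eta}=\form\xi{S^*T\eta}$. By (\ref{lem:large})-2, the left-hand side vanishes on a large submodule if and only if $\im S\perp\im T$. By (\ref{lem:large})-3, the right-hand side does so if and only if $S^*T=0$.
\end{proof}

Orthomodularity enters through the next lemma, which is our substitute for the projection theorem of Hilbert spaces.

\begin{lemma}\label{lem:split}
Let $m\le k$ and $m'=k\wedge m^\perp$. Then $E_m+E_{m'}$ is large.
\end{lemma}

\begin{proof}
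Let $\xi=a+L\in E$, and put
\[n=m\vee(1+a)x\;,\qquad t=1-(1+a)f\;.\]
Both $1-f$ and $fa$ belong to $L$, and thus so does $1-f(1+a)$. Since $fm=0$, this gives $fn=x$. Furthermore, $t(1+a)=(1+a)(1-f(1+a))\in L$ and $1-t\in\ann(m)$, whence $tn=m$.

By orthomodularity we have $n=m\vee n'$, where $n'=n\wedge m^\perp$. Therefore
\[x=fn=fn'=\V\{fbx\st b\in n'/x\}\;,\]
which means that the elements $d=fb$, with $b\in n'/x$, belong to $D$ and form a cover. It remains to see that $\xi d\in E_m+E_{m'}$ for each of them. By the definition of $t$,
\[ad=-tb+(b-d)\;.\]
Here $tbx\le tn=m$. On the other hand, $(b-d)x\le adx\vee tbx\le k$, and also $(b-d)x\le n'\vee x\le m^\perp$. So $(b-d)x\le m'$, as required.
\end{proof}

The submodules $E_m$ and $E_{m'}$ are orthogonal and have zero intersection. Hence the projection of their sum onto $E_m$ is a self-adjoint idempotent $P_m\in B$. It satisfies $\im P_m=m$ and $\im(1-P_m)=m'$.

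\begin{theorem}\label{thm:baer}
\begin{enumerate}
\item $B$ is a Baer $*$-algebra. The range projection of $X\subseteq B$ is $P_m$, where $m=\V_{S\in X}\im S$.
\item The map $m\mapsto P_m$ is an order isomorphism from ${\downarrow}k$ onto the lattice of projections of $B$.
\item Left multiplication on $E$ defines a $*$-homomorphism $a\mapsto\hat a$ from $A_f=\{a\in A\st fa=af=0\}$ to $B$, and $\im(\hat aT)=a\,(\im T)$ for all $T\in B$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By (\ref{lem:perp}), each of the conditions $T^*X=0$ and $T^*P_m=0$ is equivalent to $\im T\perp m$.

2. Every projection is its own range projection, so the map is surjective. If $m\le n$ then $m\perp k\wedge n^\perp$, and thus $(1-P_n)P_m=0$. Conversely, if $P_m=P_nP_m$ then $m=\im(P_nP_m)\le n$.

3. If $a\in A_f$ then $a1_M\le k$, so left multiplication by $a$ maps $E$ into $E$. It is $D$-linear, it has left multiplication by $a^*$ as an adjoint, and $[a\xi]=a[\xi]$.
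\end{proof}

\section{Orthonormal families}\label{sec:orthonormal}

Now let $B$ be an arbitrary Baer $*$-algebra. Our source of unitaries will be the usual formula for a reflection.

\begin{lemma}\label{lem:reflection}
Let $(s_i)$ and $(t_i)$ be families in $B$ such that $s_i^*s_j=t_i^*t_j$ and $s_i^*t_j=0$ for all $i$ and $j$. Then there is a unitary $u\in B$ such that $us_i=t_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $q$ be the range projection of the set of all the $s_j-t_j$. From $(s_i+t_i)^*(s_j-t_j)=0$ we get $q(s_i+t_i)=0$, whereas $q(s_i-t_i)=s_i-t_i$. So $2qs_i=s_i-t_i$, and we may take $u=1-2q$.
\end{proof}

\begin{definition}
Let $p\in B$ be a projection. A family $(s_i)$ in $Bp$ is \emph{orthonormal} (\emph{over $p$}) if $s_i^*s_i=p$ for all $i$, and $s_i^*s_j=0$ for $i\neq j$. An \emph{isometry} is a linear map $J$ from a complex inner product space into $Bp$ such that $(J\alpha)^*J\beta=(\alpha|\beta)p$ for all $\alpha$ and $\beta$.
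\end{definition}

For the rest of this section $p$ is a non-zero projection over which there is an infinite orthonormal family. We write $R$ for the algebra $pBp$, whose unit is $p$, and $G$ for the unitary group of $R$. Choose two disjoint infinite sequences from the orthonormal family, call one of them $(w_n)$, and let
\[\W=\{v\in Bp\st w_n^*v=0\textrm{ for all }n\}\;.\]
This is a right $R$-module that contains an infinite orthonormal sequence. Applying (\ref{lem:reflection}) twice, with the $w_n$ as intermediate family, we obtain:
\begin{itemize}
\item[$(*)$] If $(s_i)$ and $(t_i)$ are orthonormal families in $\W$ with the same countable index set, there is a unitary $u\in B$ such that $us_i=t_i$ for all $i$.
\end{itemize}
Although $B$ has no topology, isometries have the following continuity property.

\begin{lemma}\label{lem:closed}
Let $J:H\to\W$ be an isometry, and $t\in B$. Then the subspace $K=\{\alpha\in H\st tJ\alpha=0\}$ is closed in $H$.
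\end{lemma}

\begin{proof}
We may assume that $K$ is infinite dimensional. Let $\alpha_0$ be a unit vector in its closure $\overline K$. We construct an orthonormal sequence $e_1,e_2,\ldots$ in $K$ and unit vectors $\alpha_1,\alpha_2,\ldots$ in $\overline K$ such that
\[\sqrt2\,\alpha_{n-1}=e_n+\alpha_n\;,\qquad \alpha_n\perp e_1,\ldots,e_n\;.\]
Suppose this has been done up to $n-1$. Then $\alpha_{n-1}$ is in the closure of the infinite dimensional space $K\cap\{e_1,\ldots,e_{n-1}\}^\perp$. On the unit sphere of this space, which is connected, the function $e\mapsto|(e|\alpha_{n-1})|$ takes the value $0$ and values arbitrarily close to $1$. So we can choose $e_n$ there with $(e_n|\alpha_{n-1})=1/\sqrt2$, and put $\alpha_n=\sqrt2\,\alpha_{n-1}-e_n$.

We have $(e_n|\alpha_0)=2^{-n/2}=(e_{n+1}|\alpha_1)$, and thus the sequences $(\alpha_0,e_1,e_2,\ldots)$ and $(\alpha_1,e_2,e_3,\ldots)$ have the same Gram matrix. Applying the Gram--Schmidt process to both, and then $(*)$, we find a unitary $u$ such that
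\[uJ\alpha_0=J\alpha_1\;,\qquad uJe_n=Je_{n+1}\quad(n\ge1)\;.\]
Let $q=\rp\{Je_n\st n\ge1\}$ and $q'=\rp\{Je_n\st n\ge2\}$. Then $q'=uqu^*$ and $q=q'+Je_1(Je_1)^*$. Since $\alpha_1\perp e_1$, the element $v=(1-q)J\alpha_0$ satisfies
\[uv=(1-q')J\alpha_1=(1-q)J\alpha_1=\sqrt2\,v\;.\]
Hence $v^*v=2v^*v$, and so $v=0$. But $tq=0$, and therefore $tJ\alpha_0=tqJ\alpha_0=0$.
\end{proof}

Using this once in each variable we get:

\begin{corollary}\label{cor:closed}
Let $J$ and $J'$ be isometries into $\W$. If $(J\alpha)^*J'\beta=0$ for all $\alpha\in X$ and $\beta\in Y$, then the same holds for all $\alpha$ and $\beta$ in the closed linear spans of $X$ and $Y$, respectively.
\end{corollary}

\begin{lemma}\label{lem:l2}
Let $s=(s_i)_{i\in I}$ be a countable orthonormal family in $\W$. There is a unique isometry $J_s:\ell^2(I)\to\W$ that sends each basis vector $\delta_i$ to $s_i$. If $u\in B$ is unitary and the family $us=(us_i)$ lies in $\W$ then $J_{us}=uJ_s$.
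\end{lemma}

\begin{proof}
Let $q=\rp\{s_i\st i\in I\}$ and $\alpha\in\ell^2(I)$, and consider the following conditions on $v\in Bp$:
\[qv=v\;,\qquad s_i^*v=\alpha_ip\quad(i\in I)\;.\]
They have at most one solution, because the difference $v'$ of two solutions satisfies both $qv'=v'$ and $v'^*q=0$. Any solution lies in $\W$, because $w_n^*q=0$.

The linear span of $\alpha$ and the $\delta_i$ has a countable orthonormal linear basis, and thus it admits an isometry $J$ into $\W$. By $(*)$ there is a unitary $u_0$ such that $u_0J\delta_i=s_i$. The map $(1-q)u_0J$ vanishes on each $\delta_i$, and hence on $\alpha$, by (\ref{lem:closed}). So $v=u_0J\alpha$ is a solution, and $v^*v=\|\alpha\|^2p$.

Define $J_s\alpha=v$. This map is linear by uniqueness of solutions, and it is an isometry by polarization. For any isometry $J':\ell^2(I)\to\W$ with $J'\delta_i=s_i$ the element $J'\alpha$ is a solution, again by (\ref{lem:closed}), and thus $J'=J_s$. Finally, $uJ_s\alpha$ solves the conditions that correspond to the family $us$.
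\end{proof}

We can now sum absolutely convergent series of unitaries. In what follows $\ell^1(G)$ is the convolution Banach $*$-algebra of the discrete group $G$.

\begin{lemma}\label{lem:sigma}
There is a $*$-homomorphism $\sigma:\ell^1(G)\to R$ with closed kernel such that $\sigma(\delta_h)=h$ for all $h\in G$.
\end{lemma}

\begin{proof}
Let us call a \emph{series} any triple $(\alpha,\beta,g)$ with $\alpha,\beta\in\ell^2(I)$ and $g\in G^I$, for some countable set $I$. Its \emph{weight} $\theta\in\ell^1(G)$ and its \emph{value} in $R$ are respectively
\[\theta(h)=\sum_{g_i=h}\bar\alpha_i\beta_i\;,\qquad (J_s\alpha)^*J_{sg}\beta\;,\]
where $s$ is an orthonormal family in $\W$ indexed by $I$, and $sg=(s_ig_i)$. The value does not depend on $s$, by $(*)$ and (\ref{lem:l2}). Every $\theta\in\ell^1(G)$ is the weight of a series for which $\|\alpha\|^2=\|\beta\|^2=\|\theta\|$. If $g$ is constantly equal to $h$ then $J_{sg}\beta=(J_s\beta)h$, by uniqueness, and the value is $(\alpha|\beta)h$.

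A countable partition $I=\bigcup_nI_n$ divides a series into subseries $(\alpha^n,\beta^n,g^n)$. The product $(J_s\alpha^n)^*J_{sg}\beta^l$ is the value of the $n$th subseries if $n=l$, and otherwise it is $0$, by (\ref{cor:closed}). Hence, using (\ref{cor:closed}) again for the second statement:
\begin{itemize}
\item[(a)] if the partition is finite, the value of the series is the sum of the values of the subseries;
\item[(b)] if all the subseries have value $0$ then so does the series.
\end{itemize}
Applying (b) to the partition into fibres of $g$, we see that a series of weight $0$ has value $0$. Then (a), applied to the concatenation of $(\alpha,\beta,g)$ and $(\alpha',-\beta',g')$, shows that series with equal weights have equal values. So we may define $\sigma(\theta)$ to be the value of any series of weight $\theta$. The map $\sigma$ is linear, by (a), and $\sigma(\delta_h)=h$.

If $\sigma(\theta_n)=0$ for all $n$ and $\sum_n\|\theta_n\|<\infty$, we can concatenate series of weights $\theta_n$, normalized as above, and (b) gives $\sigma(\sum_n\theta_n)=0$. Hence the kernel of $\sigma$ is closed. Also, the adjoint of the value of $(\alpha,\beta,g)$ is the value of $(\beta,\alpha,g^{-1})$, computed with the family $sg$. So $\sigma$ preserves the involution.

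In order to see that $\sigma$ is multiplicative, let $(\alpha,\beta,g)$ and $(\alpha',\beta',g')$ be series indexed by $I$ and $I'$, with values $r$ and $r'$. After rescaling we may assume that $\alpha'$ and $\beta'$ are unit vectors. Let $s=(s_{ij})$ be an orthonormal family in $\W$ indexed by $I\times I'$, and put
\[s'_{ij}=s_{ij}g_ig'_j\;,\qquad t_i=J_s(\delta_i\otimes\alpha')\;,\qquad v=J_{s'}(\beta\otimes\beta')\;.\]
The family $t=(t_i)$ is orthonormal, and $J_s(\alpha\otimes\alpha')=J_t\alpha$ by uniqueness. Hence the series $(\alpha\otimes\alpha',\beta\otimes\beta',(g_ig'_j))$, whose weight is the convolution of the two given weights, has value $(J_t\alpha)^*v$. By (\ref{cor:closed}), and computing $r'$ with the family $(s_{ij}g_i)_{j\in I'}$, we have for each $i$
\[(t_ig_i)^*v=\beta_i\,(t_ig_i)^*J_{s'}(\delta_i\otimes\beta')=\beta_ir'=(t_ig_i)^*(J_{tg}\beta)r'\;.\]
Thus $(v-(J_{tg}\beta)r')^*t_i=0$ for all $i$, and (\ref{lem:closed}) yields
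\[(J_t\alpha)^*v=(J_t\alpha)^*(J_{tg}\beta)r'=rr'\;,\]
as required.
\end{proof}

\begin{proposition}\label{prop:cstar}
\begin{enumerate}
\item $G$ is contained in a $*$-subalgebra $C$ of $R$ which is a C*-algebra for some norm.
\item $p+r^*r$ is invertible in $R$ for all $r\in R$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $C$ be the image of $\sigma$, with the quotient norm. It is a Banach $*$-algebra with isometric involution. All the elements of the group $G$ have norm at most $1$, and hence exactly $1$. If $h\in C$ is self-adjoint and $t$ is real then $\exp(ith)$ is unitary, that is, it belongs to $G$. So the self-adjoint elements are hermitian, and the Vidav--Palmer theorem applies.

2. Let $v=w_1+w_2r$ and $q=\rp\{v\}$. From $(1-vw_1^*)v=0$ we obtain $q=vw_1^*q$, and thus $q=qw_1v^*$. Then
\[p=w_1^*qv=(w_1^*qw_1)\,v^*v=(w_1^*qw_1)(p+r^*r)\;,\]
and a left invertible self-adjoint element is invertible.
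\end{proof}

\begin{corollary}\label{cor:scalars}
Suppose there is a self-adjoint $\rho\in R$ such that $s^*\rho t\neq0$ for all non-zero $s,t\in R$. Then $R=\CC p$.
\end{corollary}

\begin{proof}
By (\ref{prop:cstar})-2, each self-adjoint $h\in R$ has a Cayley transform
\[u_h=(h-ip)(h+ip)^{-1}=p-2i(h+ip)^{-1}\in G\;.\]
It commutes with the same elements of $R$ as $h$, and it lies in $\CC p$ only if $h$ does.

Suppose that $h$ commutes with $\rho$. Then the C*-subalgebra of $C$ generated by $u_h$ commutes with $u_\rho$, and hence with $\rho$. If the spectrum of $u_h$ had two points, this subalgebra would contain non-zero elements $s$ and $t$ with $s^*t=0$, and so $s^*\rho t=0$. Therefore $u_h$ and $h$ lie in $\CC p$. This applies to $h=\rho$, so $\rho\in\CC p$, and then it applies to every self-adjoint $h\in R$.
\end{proof}

\section{Everywhere principal modules}\label{sec:main}

We return to modules over $\Max A$. First we see that it is enough to find a generator $x$ for which $\orth(x,x)$ is a hyperplane.

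\begin{lemma}\label{lem:hyperplane}
Let $M$ be a non-zero, orthocomplemented and everywhere principal module, with a generator $x$ such that $A=\orth(x,x)+\CC1$. Then $M$ is isomorphic to the module induced by an irreducible representation of $A$.
\end{lemma}

\begin{proof}
Let $L=\ann(x)$. Since $x\neq0$, the unit is not in $\orth(x,x)$. So there is a linear functional $\varphi$ with kernel $\orth(x,x)$ and $\varphi(1)=1$. It preserves the involution because its kernel is self-adjoint, and
\[ax\perp bx\iff\varphi(a^*b)=0\;.\]
In particular, $\varphi(a^*a)=0$ if and only if $a\in L$. If we had $\varphi(a^*a)=-t<0$ then the invertible element $(a^*a+t1)^{1/2}$ would belong to the proper left ideal $L$. Hence $\varphi$ is a state with left kernel $L$.

Let $H$ be the inner product space $A/L$, and write $\tilde V$ for the image in $H$ of $V\in\Max A$. We have $Vx=(Vx)^{\perp\perp}$, and $(Vx)^\perp$ is the join of the elements $bx$ with $b+L\in\tilde V^\perp$. Therefore
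\begin{equation}\label{eq:order}\tag{$\dagger$}
ax\le Vx\iff a+L\in\tilde V^{\perp\perp}\;.
\end{equation}
Now let $b\notin L$. A one dimensional subspace of $H$ equals its double orthogonal, so $ax\le bx$ if and only if $a\in\CC b+L$. It follows that $bx$ is an atom, and hence a generator. In particular $x$ is an atom, and thus $cbx=x$ for some $c\in A$. Then $cb\in\lambda1+L$ with $\lambda\neq0$, whence $Ab+L=A$.

This shows that $L$ is a maximal left ideal, so $H$ is a Hilbert space on which $A$ acts irreducibly. By \eqref{eq:order}, sending $Vx$ to the closure of $\tilde V$ defines an order embedding $M\to\proj(H)$. It is surjective because the quotient map $A\to H$ is continuous and onto. It commutes with the action, and it preserves and reflects orthogonality.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a unital C*-algebra, and $M$ an involutive left $\Max A$-module. The following are equivalent:
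\begin{enumerate}
\item $M$ is isomorphic to the module induced by an irreducible representation of $A$ on a non-zero Hilbert space.
\item $M$ is orthomodular and algebraically irreducible.
\item $M$ is orthomodular and everywhere principal, and it has an atom.
\end{enumerate}
\end{theorem}

\begin{proof}
($1\Rightarrow2$) The sup-lattice $\proj(H)$ is orthomodular, and its elements are joins of atoms. If $\xi\neq0$ and $F\in\proj(H)$ then $V=\{a\st\pi(a)\xi\in F\}$ is closed, and $V(\CC\xi)=F$ by Kadison's theorem.

($2\Rightarrow3$) This is immediate.

($3\Rightarrow1$) The set $I=\ann(1_M)$ is a proper closed two-sided ideal, and the action of $V$ depends only on the closure of $V+I$. So $M$ is a module over $\Max(A/I)$ with the same generators, and we may assume that $I=0$. We shall verify the hypothesis of (\ref{lem:hyperplane}).

If $A$ is finite dimensional, take a minimal projection $e\in A$ and a generator $x\le e1_M$. Then $(1-e)x=0$, and so $ex=x$. For each $c\in A$ there is a scalar $\lambda$ such that $e(c-\lambda1)e=0$, and thus $c-\lambda1\in\orth(x,x)$.

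From now on let $A$ be infinite dimensional. Then it has a self-adjoint element with infinite spectrum, and this spectrum meets each member of some infinite sequence of disjoint open intervals. Using functions with compact support in these intervals we obtain commuting self-adjoint elements $e$, $f_n$ and $g_n$ ($n\ge0$) such that
\[f_ng_n=g_n\neq0\;,\qquad f_nf_j=0\ \ (n\neq j)\;,\qquad ef_1=f_1\;,\qquad ef_0=0\;.\]
Since $g_n1_M\neq0$, there is a generator $x_n\le g_n1_M$, and $(1-f_n)x_n=0$. We apply \S\ref{sec:baer} with $x=x_0$ and $f=f_0$, keeping the notation $k$, $B$, $P_m$ and $A_f$. Notice that $x_n\le k$ for $n\ge1$. Let also $z$ be an atom of $M$; it is a generator.

\medskip
\emph{Step 1: an infinite orthonormal family.} For $n\ge1$ choose $a_n\in A$ such that $a_nx_n=z$. Replacing $a_n$ by $a_nf_n$, we may assume that $a_n\in Af_n$. Since $x_n$ is a join of elements of the form $cz$, there is $c_n\in A$ such that $d_n=a_nc_n$ satisfies
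\[d_nz=z\;.\]
Writing $|a|=(a^*a)^{1/2}$, put $b_1=|a_1|$, and $b_n=|d_1a_n|$ for $n\ge2$. Each $b_n$ lies in the closure of $f_nAf_n$. Hence $f_0b_n=0$, $eb_1=b_1$, and $b_nb_j=0$ for $n\neq j$. Define
\[m=b_1c_1z\;.\]
Then $m\le k$ and $(1-e)m=0$. Also $m\neq0$, for $(b_1c_1)^*(b_1c_1)=d_1^*d_1$, and thus $m\perp m$ would imply $d_1z\perp d_1z$.

For $n\ge2$ consider the following elements of $A_f$:
\[s_n=b_1c_1d_na_1\;,\qquad t_n=b_nc_na_1\;.\]
They satisfy
\[s_n^*s_n=(d_1d_na_1)^*(d_1d_na_1)=t_n^*t_n\;,\qquad s_n^*t_n=0\;,\qquad t_n^*t_j=0\ \ (n\neq j)\;.\]
Let $S_n=\hat s_nP_{x_1}$ and $T_n=\hat t_nP_{x_1}$. By (\ref{lem:reflection}), applied for each $n$ to families with a single element, there is a unitary $u_n\in B$ such that $u_nS_n=T_n$. Furthermore, by (\ref{thm:baer}),
\[\im S_n=s_nx_1=b_1c_1d_nz=m\;,\]
and so all the $S_n$ have the same range projection $P_m$. For $n\neq j$ we have $S_n^*u_n^*u_jS_j=T_n^*T_j=0$, and therefore $P_mu_n^*u_jP_m=0$. It follows that for every projection $p\le P_m$ the family $(u_np)_{n\ge2}$ is orthonormal over $p$.

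\medskip
\emph{Step 2: a one dimensional corner.} Choose a generator $y\le m$, and $a\in A$ such that $ay=z$. Since $ey=y$ we may replace $a$ by $ae$, and then $a^*a\in A_f$. Define
\[\rho=P_y\,\widehat{a^*a}\,P_y\;,\qquad z_T=a\,(\im(P_yT))\quad(T\in B)\;.\]
Each $z_T$ is below $ay=z$, so it equals $0$ or $z$. By (\ref{lem:perp}) and (\ref{thm:baer}),
\[S^*\rho T=0\iff\im(P_yS)\perp a^*z_T\iff z_S\perp z_T\;,\]
and the last condition holds if and only if $z_S=0$ or $z_T=0$. For $S=1$ we have $z_S=z$, and thus $\rho T=0$ if and only if $z_T=0$. Hence $\rho\neq0$, and $S^*\rho T=0$ implies that $\rho S=0$ or $\rho T=0$.

Let $w=\im\rho$, and let $p=P_w$ be the range projection of $\rho$. Then $0\neq w\le m$, and $\rho$ is a self-adjoint element of $pBp$. If $T\in pBp$ and $\rho T=0$ then $T=pT=0$. So $S^*\rho T\neq0$ for all non-zero $S,T\in pBp$. By Step~1 we can apply (\ref{cor:scalars}), and we conclude that $pBp=\CC p$.

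\medskip
\emph{Step 3: the hyperplane.} The projection $p$ is minimal, so $w$ is an atom, by (\ref{thm:baer})-2, and hence a generator. From $(1-e)w=0$ we get $ew=w$ and $\hat ep=p$. Let $c\in A$. Then $ece\in A_f$, and $p\,\widehat{ece}\,p=\lambda p$ for some scalar $\lambda$. The element $c'=e(c-\lambda1)e$ therefore satisfies $p\,\widehat{c'}p=0$. By (\ref{lem:perp}) this means that $w\perp c'w$, that is, $w\perp(c-\lambda1)w$. Hence $A=\orth(w,w)+\CC1$, and (\ref{lem:hyperplane}) applies.
\end{proof}

Recall that an algebraically irreducible module is \emph{non-trivial} in the sense of~\cite{MP} if and only if the annihilator of some atom is a maximal left ideal~\cite[Rem.\ 5.12]{Res}.

\begin{corollary}\label{cor:conjecture}
An orthocomplemented and algebraically irreducible $\Max A$-module is non-trivial if and only if it is orthomodular. In that case the annihilator of every atom is a maximal left ideal.
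\end{corollary}

\begin{proof}
An orthomodular one is induced by an irreducible representation, by (\ref{thm:main}), and the annihilators of its atoms are maximal by Kadison's theorem. A non-trivial one is of the form $\proj(H)$, by~\cite[Th.\ 9.1]{MP} or~\cite[Cor.\ 7.10]{Res}, and so it is orthomodular.
\end{proof}

Two irreducible representations induce isomorphic modules if and only if they are unitarily equivalent (\cite[Cor.\ 9.4]{MP}; see also~\cite[\S 2]{KR}). Hence:

\begin{corollary}
The unitary equivalence classes of irreducible representations of $A$ correspond bijectively to the isomorphism classes of orthomodular and everywhere principal $\Max A$-modules that have an atom.
\end{corollary}

We end with three examples, showing that each of the requirements in (\ref{thm:main})-3 is needed.

\begin{example}
Let $A$ be a von Neumann factor of type II or III on $H$. The ranges of the projections of $A$ are the closed subspaces that are invariant under the commutant, and they form an orthomodular submodule of $\proj(H)$. If $e$ and $e'$ are projections of $A$ with $e\neq0$ then $AeH$ spans a dense subspace, and thus $(e'A)(eH)=e'H$. So every non-zero element of this module is a generator, but there are no atoms.
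\end{example}

For the other two, let $h\in A$ be a self-adjoint unitary other than $\pm1$. Regard $\Max A$ as a module over itself, with $U\perp V$ if and only if $U^*V\subseteq\CC h$, and let $M_h$ be its orthogonal quotient~\cite[Th.\ 6.6]{Res}. The elements of $M_h$ are the subspaces $U^\perp$, that is, the intersections of subspaces of the form
\[F_b=\{a\in A\st ba\in\CC1\}\qquad(b\in A)\;,\]
and $V$ acts by $F\mapsto(VF)^{\perp\perp}$. This module is orthocomplemented, because $\CC h$ contains no non-zero positive element. The atom $x=F_1=\CC1$ is a generator, and $\ann(x)=0$ is not a maximal left ideal. So $M_h$ is not induced by an irreducible representation.

\begin{example}\label{exm:matrices}
Let $A$ be the algebra of $2\times2$ complex matrices. Then $F_b=\CC b^{-1}$ if $b$ is invertible, and $F_b$ is a minimal right ideal if $b$ has rank one. Any two distinct subspaces of these kinds have zero intersection, and none of them is a left ideal. Hence $M_h$ has height two, which makes it orthomodular, and it is irreducible. So in (\ref{thm:main}) it would not be enough to ask that $M$ be orthomodular, irreducible, and generated by an atom.
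\end{example}

\begin{example}\label{exm:calkin}
Let $A$ be the Calkin algebra, in which the right ideal $cA$ contains a left invertible element for every $c\neq0$. If $bc=1$ then
\[\CC c=F_b\cap F_{1-cb}\;.\]
Indeed, if $ba=\lambda1$ and $(1-cb)a=\mu1$ then multiplying the latter equation by $b$ gives $\mu=0$, and so $a=\lambda c$. Thus $\CC c$ is an atom of $M_h$, and it is a generator because $b$ sends it to $x$. If instead $c$ is not left invertible then $c\in F_b$ implies $bc=0$, and so any element of $M_h$ that contains $c$ contains $cA$.

Consequently, each non-zero $F\in M_h$ has left invertible elements. These form a relatively open subset of $F$, so they span $F$. Hence the atoms are exactly the lines $\CC c$ with $c$ left invertible, and $M_h$ is algebraically irreducible. No atom has a maximal annihilator, since $\ann(\CC c)$ is the kernel of the surjection $a\mapsto ac$ onto the left $A$-module $A$, which is not simple. So ``orthomodular'' cannot be weakened to ``orthocomplemented''.
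\end{example}

In~\cite[Th.\ 9.1]{MP} and~\cite[Cor.\ 7.10]{Res} the Hilbert space is obtained from a maximal left ideal that is given by hypothesis, whereas above the maximal left ideal is constructed from the module. The last example shows that the conjecture of~\cite{MP} cannot hold for all orthocomplemented sup-lattices, and (\ref{cor:conjecture}) identifies the representations for which it does. The module of (\ref{exm:matrices}) leaves one question open, since its generator has a two-sided annihilator. We do not know whether an irreducible orthomodular module must come from an irreducible representation when it is generated by an atom whose annihilator is not two-sided.

\end{document}
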